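\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newenvironment{proof}{\rm \trivlist \item[\hskip \labelsep{\it Proof}:]}{\par\nopagebreak \hfill $\Box$ \endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{0.5cm}

{\Large \bf Isolated singularities of $K$-surfaces in $\R^3$:\\[0.3cm] an elementary proof of their classification}\\
\vspace{0.3cm} \rule{\textwidth}{1.5pt}
\end{center}
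\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the classification, due to G\'alvez, Hauswirth and Mira, of the isolated singularities of surfaces of constant curvature $K>0$ in $\R^3$. Such a singularity is removable, a branch point, or conical. The conical ones correspond to the closed analytic locally convex curves in $\S^2$ with admissible cusps, and they are embedded exactly when the curve is a regular convex Jordan curve. The proof rests on one subharmonic function and one Taylor expansion. It does not need the finite area hypothesis of the original theorem, which turns out to hold always.
\end{abstract}

\section{Introduction}

By Liebmann's theorem, round spheres are the only closed surfaces in $\R^3$ with constant curvature $K>0$. Other closed examples appear as soon as finitely many singular points are allowed, the simplest being the spindles of revolution. This leads to the local question of how such a \emph{$K$-surface} can behave near an isolated singular point.

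G\'alvez, Hauswirth and Mira answered this question for singularities of finite area \cite[Theorems 5, 7 and 12]{GHM}. Either the singularity is removable or a branch point, or the unit normal accumulates on a closed analytic curve in $\S^2$. This curve determines the surface, it can be any locally convex curve with cusps of a certain type, and it decides whether the surface is embedded. Our purpose is to prove all of this by simpler means.

We keep the plan of \cite{GHM}, which goes back to \cite{GaMi}: parametrize the surface conformally for its second fundamental form, extend it across the singularity, and solve a Cauchy problem. The difficulty lies in three steps, and we describe next how each of them changes.

\vspace{0.2cm}

\noindent {\bf 1. Regularity at the singularity.} In \cite{GHM} this step combines an estimate of the total mean curvature, an area bound of Harvey and Lawson, H\'elein's regularity theorem for weakly harmonic maps, and a boundary regularity theorem for finite energy solutions of $\Delta X=2X_u\times X_v$. G\'alvez, Jim\'enez and Mira \cite{GJM1,GJM2} later treated the embedded case for general Monge-Amp\`ere equations, using theorems of Heinz and Beyerstedt, of Heinz, and of M\"uller.

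We use none of these results. Comparing the parametrization with its translates by the maximum principle gives a Lipschitz bound (Proposition \ref{ext}), and after that only interior regularity is needed. The comparison, Lemma \ref{max}, is a simple variant of J\"ager's maximum principle \cite{Jag}; see also \cite{JaKa}. The use of translates to bound a gradient is classical, and the odd reflection that we apply is the one in \cite{Wen,GHM}. The Lipschitz bound also shows that every isolated singularity has finite area, a point left open in \cite{GHM}.

\vspace{0.2cm}

\noindent {\bf 2. Branch points and cusps.} In \cite{GHM} the possible limit curves are found from the Hopf differential and the nodal lines of a solution to the sinh-Gordon equation, while branch points come from Wood's study of singularities of harmonic maps \cite{Woo}. Nodal lines are also the tool in \cite{GJM1}. For a construction of cone points by loop groups, see \cite{Bra}.

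Here we only look at the first Taylor terms of two coordinates of the surface (Lemma \ref{taylor}), in the manner of Lewy \cite{Lew} and Wood. They are harmonic polynomials, of degrees $m\leq n$. Their Jacobian keeps its sign around a puncture only if $n=m$, which gives regular points and branch points. It keeps its sign on one side of a collapsed curve only if $n=m+1$, which gives locally convex points and admissible cusps.

\vspace{0.2cm}

\noindent {\bf 3. Embeddedness.} The argument in \cite{GHM} uses the Legendre transform, and a theorem from \cite{GaMi} according to which an embedded singularity is a convex graph. We prove the convexity that is needed directly (Lemma \ref{support}), by the sweeping argument behind Tietze's theorem on locally convex sets \cite{Tie}; compare \cite{GuKa} for sets with exceptional points and \cite[Section 2]{GJM2} for graphs. Embeddedness is then read from the rotation index of plane sections.

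\vspace{0.2cm}

Apart from basic facts on subharmonic functions, curves and surfaces, the proof uses the uniformization of annuli, Schwarz reflection, the Cauchy-Kovalevskaya theorem, and interior elliptic regularity as stated in (R) below. Section \ref{sec:prelim} contains the equations and three lemmas about them. Section \ref{sec:local} contains the classification (Theorems \ref{th1}, \ref{th2} and \ref{th3}). We do not revisit the results of \cite{GHM} on conformal cone metrics and peaked spheres.

\section{The equations of $K$-surfaces in $\R^3$}\label{sec:prelim}

After scaling, a \emph{$K$-surface} will be a smooth immersion $X$ into $\R^3$ with $K=1$. We orient it by the unit normal $N$ for which $II=-\langle dX,dN\rangle$ is positive definite. The conformal structure of $II$ is called \emph{extrinsic}. Let $z=u+iv$ be a positively oriented conformal parameter, so that $II=J|dz|^2$ with $J>0$. The condition $K=1$ says that $X_u\times X_v=JN$. Therefore
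\begin{equation}\label{sysN}
N_u=N\times X_v,\hspace{1cm} N_v=-N\times X_u,
\end{equation}
since both sides of each equation are tangent and have the same inner products with $X_u$ and $X_v$. Taking cross products with $N$ gives
\begin{equation}\label{sys}
X_u=N\times N_v,\hspace{1cm} X_v=-N\times N_u.
\end{equation}

Conversely, let $(X,N)$ be a smooth solution of \eqref{sys} with values in $\R^3\times\S^2$, and put $J=\det(N,X_u,X_v)$. Then \eqref{sysN} holds, and
$$X_u\times X_v=N_u\times N_v=JN,\hspace{0.6cm} -\langle dX,dN\rangle=J|dz|^2,\hspace{0.6cm} |\nabla N|=|\nabla X|.$$
So $X$ is an immersion exactly where $J\neq0$. There it has $K=1$ and mean curvature
\begin{equation}\label{H}
H=\frac{|\nabla X|^2}{2J}.
\end{equation}
The system \eqref{sys} is invariant under rotations of $\R^3$ and holomorphic changes of $z$. If we differentiate \eqref{sys} and \eqref{sysN} using the identity
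\begin{equation}\label{null}
(A\times B_v)_u-(A\times B_u)_v=A_u\times B_v-A_v\times B_u,
\end{equation}
we obtain
\begin{equation}\label{lap}
\Delta X=2X_u\times X_v,\hspace{1cm} \Delta N=-|\nabla N|^2N.
\end{equation}
The second equation says that $N$ is a harmonic map into $\S^2$.

We will need the following standard fact.
\begin{quote}
(R) \emph{A Lipschitz map $Z$ on an open subset of $\R^2$ that satisfies $\Delta Z=F(Z,\nabla Z)$ in the sense of distributions, with $F$ polynomial, is real analytic.}
\end{quote}
Indeed, $\Delta Z$ is locally bounded, so $Z$ is $C^{1,\gamma}$. It is then smooth by Schauder theory \cite{GiTr}, and smooth solutions of analytic elliptic systems are analytic \cite{Mor}.

\subsection*{The Cauchy problem}

In the cylinder $\C/2\pi\Z$ we write
$$\Gamma=\{v=0\}=\R/2\pi\Z,\hspace{0.8cm} \cU_\delta=\{|v|<\delta\},\hspace{0.8cm}\cU_\delta^+=\{0<v<\delta\}.$$
The map $\zeta=e^{-iz}$ takes $\Gamma$ to the unit circle and $\cU^+_\delta$ to the annulus $1<|\zeta|<e^\delta$.

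\begin{lem}\label{cauchy}
Let $\alpha:\Gamma\to\S^2$ be real analytic. For small $\delta$, the system \eqref{sys} has a unique analytic solution on $\cU_\delta$ with $X=0$ and $N=\alpha$ on $\Gamma$. Moreover, $N$ is the only harmonic map $\cU_\delta\to\S^2$ with $N=\alpha$ and $N_v=0$ on $\Gamma$.
\end{lem}
\begin{proof}
By the Cauchy-Kovalevskaya theorem and the compactness of $\Gamma$, the system
$$X_v=-N\times N_u,\hspace{1cm} N_v=-N\times X_u$$
has a unique analytic solution $\cU_\delta\to\R^3\times\R^3$ with these initial values. It satisfies $\langle N,N\rangle_v=0$ and
$$\langle X_u,N\rangle_v=-\langle N\times N_{uu},N\rangle-\langle X_u,N\times X_u\rangle=0.$$
Hence $|N|=1$ and $\langle X_u,N\rangle=0$, so that $N\times N_v=X_u$ and \eqref{sys} holds. Also $N_v=0$ on $\Gamma$, because $X_u=0$ there. Finally, a harmonic map is analytic by (R), and the equation $N_{vv}=-N_{uu}-|\nabla N|^2N$ determines its Taylor series from the values of $N$ and $N_v$ on $\Gamma$.
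\end{proof}

\subsection*{A maximum principle}

\begin{lem}\label{max}
Let $\Omega$ be a disc or a band $\cU^+_\delta$. Let $X,Y:\overline\Omega\to\R^3$ be continuous maps with $|X|,|Y|\leq1/2$ which, outside a finite subset of $\Omega$, are smooth solutions of the first equation in \eqref{lap}. Put $\lambda=\max_{\overline\Omega}|X-Y|$. Then
$$f=|X-Y|+\frac\lambda2\left(|X|^2+|Y|^2\right)$$
is subharmonic in $\Omega$. In particular, $\lambda\leq\frac43\max_{\partial\Omega}|X-Y|$.
\end{lem}
\begin{proof}
Isolated points are removable for continuous subharmonic functions in the plane, so we may ignore the finite set. Let $E=|\nabla X|^2+|\nabla Y|^2$. Since $|\Delta X|\leq|\nabla X|^2$, we have
$$\Delta|X|^2=2|\nabla X|^2+2\langle X,\Delta X\rangle\geq|\nabla X|^2,$$
and likewise for $Y$. So $g=\frac\lambda2(|X|^2+|Y|^2)$ satisfies $\Delta g\geq\lambda E/2\geq 0$.

At a point where $X=Y$, the function $f$ inherits the sub-mean value inequality from $g$, because $f\geq g$ with equality at that point. Near any other point write $X-Y=r\xi$ with $r>0$ and $|\xi|=1$, and put $S=X+Y$. Subtracting the two equations gives
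$$\Delta(r\xi)=(r\xi)_u\times S_v+S_u\times(r\xi)_v.$$
When we take the inner product with $\xi$, the terms on the right that contain $\nabla r$ disappear:
$$\Delta r-r|\nabla\xi|^2=r\,\langle\xi,\ \xi_u\times S_v+S_u\times\xi_v\rangle\geq-r\,|\nabla\xi|\,|\nabla S|.$$
Hence $\Delta r\geq-r|\nabla S|^2/4\geq-\lambda E/2$, and $\Delta f\geq0$.

The last assertion follows from $\lambda\leq\max_{\overline\Omega} f=\max_{\partial\Omega}f\leq\max_{\partial\Omega}|X-Y|+\lambda/4$.
\end{proof}

\subsection*{The first Taylor terms of a solution}

\begin{lem}\label{taylor}
Let $(X,N)$ be an analytic solution of \eqref{sys} near $z=0$, with $X(0)=0$ and $N(0)=e_3$. If the functions $X_1,X_2$ are linearly dependent, then $J\equiv0$. Otherwise, after a rotation about $e_3$, there are integers $1\leq m\leq n$ and numbers $a,b\in\C\setminus\{0\}$, with $b/a\notin\R$ if $m=n$, such that
\begin{equation}\label{expX}
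\begin{gathered}
X_1=\Im(az^m)+O(|z|^{m+1}),\hspace{0.8cm} X_2=\Im(bz^n)+O(|z|^{n+1}),\\
X_3=O(|z|^{m+1}),
\end{gathered}
\end{equation}
and
\begin{equation}\label{expJ}
J=-mn\,|z|^{2m-2}\,\Im(\bar ab\,z^{n-m})+O(|z|^{m+n-1}).
\end{equation}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{jac}
JN_3=(X_1)_u(X_2)_v-(X_1)_v(X_2)_u,
\end{equation}
which gives the first assertion. Suppose that $X_1,X_2$ are independent, and let $P_1,P_2$ be the lowest nonzero homogeneous terms of their Taylor series, of degrees $m,n$. If $P_1,P_2$ are proportional, a rotation about $e_3$ cancels one of them. So we may assume that they are independent and that $m\leq n$.

By \eqref{jac}, $J$ vanishes to order at least $m+n-2$, and hence so does $\Delta X=2JN$. The polynomials $\Delta P_1,\Delta P_2$ have smaller degree, so they are zero. Thus $P_1=\Im(az^m)$ and $P_2=\Im(bz^n)$. The bound on $X_3$ follows from $N_3\,dX_3=-N_1\,dX_1-N_2\,dX_2=O(|z|^m)$. Finally, \eqref{expJ} follows from \eqref{jac}, because for holomorphic $F,G$ the Jacobian of $(\Im F,\Im G)$ is $-\Im(\overline{F'}G')$.
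\end{proof}

All the remainders in this lemma are analytic, so the expansions can be differentiated.

\section{The classification theorems}\label{sec:local}

Let $D$ be a disc centered at $q$, and $D^*=D\setminus\{q\}$. We use the terminology of \cite{GHM}.

\begin{defi}
A $K$-surface $\psi:D^*\to\R^3$ has an \emph{isolated singularity} at $p$ if it extends continuously to $D$ with $\psi(q)=p$. Two such singularities are identified if they differ by a homeomorphism between neighborhoods of $q$ that fixes $q$ and is a diffeomorphism elsewhere.

The singularity is \emph{extendable} if, up to this identification, $\psi$ and $N$ are smooth on $D$. An extendable singularity is \emph{removable} if the extension of $\psi$ can be taken to be an immersion. It is a \emph{branch point} if $N$ has the form $\zeta\mapsto\zeta^m$, $m\geq2$, in suitable $C^1$ local coordinates. The singularity is \emph{embedded} if $\psi$ is injective on a punctured neighborhood of $q$.
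\end{defi}

From now on we take $p=0$. Nothing is assumed about the area.

By uniformization, $D^*$ with its extrinsic conformal structure is an annulus $r<|\zeta|<R$ with $0\leq r<R\leq\infty$. After an inversion, $q$ corresponds to the inner end. So a punctured neighborhood of $q$ has a conformal parametrization $X$ of one of two types:
\begin{enumerate}
\item[(P)] $X$ is defined on a punctured disc about $0$, and $X\to0$ as $z\to0$.
\item[(A)] $X$ is defined on a band $\cU_\delta^+$, and $X\to0$ uniformly as $v\to0$.
\end{enumerate}

\begin{pro}\label{ext}
The pair $(X,N)$ extends as an analytic solution of \eqref{sys} across $0$ in case {\rm (P)}, and across $\Gamma$ in case {\rm (A)}. In case {\rm (A)} the extension is given by
\begin{equation}\label{refl}
X(u,-v)=-X(u,v),\hspace{1cm} N(u,-v)=N(u,v).
\end{equation}
In particular, every isolated singularity has finite area and finite total mean curvature.
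\end{pro}
\begin{proof}
Set $X=0$ at the puncture or on $\Gamma$. Choose $\delta$ so small that $X$ is defined, with $|X|\leq1/2$, for $|z|\leq2\delta$ in case (P) and for $0\leq v\leq2\delta$ in case (A). Let $\Omega$ be $\{|z|<\delta\}$ or $\cU_\delta^+$, respectively. We claim that there is a constant $C$ such that
\begin{equation}\label{lip}
|X(z+h)-X(z)|\leq C|h|\hspace{0.8cm}\text{whenever } |h|<\delta/2,\ \Im h\geq0,
\end{equation}
for all $z\in\partial\Omega$. On the circle $|z|=\delta$ or $v=\delta$ this holds because $X$ is smooth away from the singularity. For $z\in\Gamma$, use Lemma \ref{max} with $Y=0$. The subharmonic function $f$ vanishes on $\Gamma$ and is at most $1$, so $|X|\leq f\leq v/\delta$ on $\Omega$. This proves the claim.

Now Lemma \ref{max} with $Y(z)=X(z+h)$ gives \eqref{lip} for all $z\in\Omega$, with constant $4C/3$. Hence $|\nabla N|=|\nabla X|$ is bounded, and $(X,N)$ has a Lipschitz extension to $\overline\Omega$. In case (A) we extend it further to $\cU_\delta$ by \eqref{refl}, which preserves both the Lipschitz property and the equations.

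In either case we have a Lipschitz pair that satisfies \eqref{sysN} and \eqref{sys} almost everywhere. The identity \eqref{null} holds in the sense of distributions for Lipschitz maps, as one sees by mollifying $B$. So \eqref{lap} holds in that sense, and $(X,N)$ is analytic by (R).

The last assertion follows from $dA\leq H\,dA=\frac12|\nabla X|^2du\,dv$.
\end{proof}

In case (A), the closed analytic curve $\alpha=N|_\Gamma$ is called the \emph{limit unit normal} of the singularity. By uniqueness, $(X,N)$ is the solution that Lemma \ref{cauchy} associates to $\alpha$.

\subsection*{Extendable singularities}

\begin{teo}\label{th1}
For an isolated singularity of a $K$-surface, the following are equivalent.
\begin{enumerate}
\item[(i)] It is extendable.
\item[(ii)] The mean curvature is bounded near it.
\item[(iii)] Its extrinsic conformal type is a punctured disc, that is, case {\rm (P)} holds.
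\item[(iv)] It is removable or a branch point.
\end{enumerate}
\end{teo}
\begin{proof}
It is enough to show that (i), (ii) and (iv) hold in case (P) and fail in case (A).

In case (P), Proposition \ref{ext} gives (i). Rotate so that $N(0)=e_3$ and apply Lemma \ref{taylor}. If $n>m$, then $J$ would change sign near $0$ by \eqref{expJ}. So $n=m$ and $J\geq c|z|^{2m-2}$ near $0$, with $c>0$. As $|\nabla X|=O(|z|^{m-1})$, formula \eqref{H} gives (ii). If $m=1$, then $J(0)\neq0$ and the singularity is removable. If $m\geq2$, we integrate \eqref{sysN} using \eqref{expX} and find
$$(N_1,N_2)=\big(-\Re(bz^m),\ \Re(az^m)\big)+O(|z|^{m+1}).$$
Since $b/a\notin\R$, a real linear change of the coordinates $(N_1,N_2)$ turns this map into $z^m+R(z)$, where $R$ is real analytic and $O(|z|^{m+1})$. This equals $\zeta^m$ for $\zeta=z(1+R/z^m)^{1/m}$, and $\zeta$ is a $C^1$ coordinate because $d\zeta=dz+O(|z|)$. So (iv) holds.

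In case (A), the curve $\alpha$ is not constant, since otherwise $X\equiv0$ by the uniqueness in Lemma \ref{cauchy}. So $N$ has no limit at $q$, and (i) and (iv) fail. At a point of $\Gamma$ where $\alpha'\neq0$ we have $J=0$ and $|\nabla X|=|\alpha'|\neq0$. So (ii) fails by \eqref{H}.
\end{proof}

\subsection*{Immersed conical singularities}

A non-extendable isolated singularity is called an \emph{immersed conical singularity}. Its limit unit normal will belong to the following class, introduced in \cite{GHM}.

\begin{defi}
Let $\alpha:\Gamma\to\S^2$ be analytic and non-constant, with geodesic curvature $k_\alpha$. We call $\alpha$ a \emph{locally convex curve with admissible cusps}, or briefly \emph{admissible}, if the function
$$\kappa=|\alpha'|\,k_\alpha=\frac{\det(\alpha,\alpha',\alpha'')}{|\alpha'|^2}$$
has a finite nonzero limit at every point of $\Gamma$.
\end{defi}

\begin{teo}\label{th2}
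Let $\alpha:\Gamma\to\S^2$ be an admissible curve.
\begin{enumerate}
\item[i)] For small $\delta$ there is a unique harmonic map $N:\cU_\delta\to\S^2$ with $N=\alpha$ and $N_v=0$ on $\Gamma$.
\item[ii)] The map $X$ defined from $N$ by \eqref{sys} is single valued and, up to a translation, vanishes on $\Gamma$. For small $\delta$, its restriction to $\cU_\delta^+$ is a $K$-surface of finite area with a non-extendable isolated singularity at $0$.
\item[iii)] Every non-extendable isolated singularity at $0$ arises in this way from an admissible curve, namely its limit unit normal.
\end{enumerate}
The limit unit normal gives a bijection from the immersed conical singularities at $0$ onto the admissible curves, taken up to analytic diffeomorphisms of $\Gamma$.
\end{teo}
\begin{proof}
Let $\alpha:\Gamma\to\S^2$ be any analytic map, and $(X,N)$ the solution given by Lemma \ref{cauchy}. The main point is the following.

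\vspace{0.2cm}

\noindent\emph{Claim. $J$ has no zeros in some $\cU_\delta^+$ if and only if $\alpha$ is admissible. In that case the sign of $J$ on $\cU^+_\delta$ is opposite to that of $\kappa$.}

\vspace{0.2cm}

As $\Gamma$ is compact, it suffices to prove this near each of its points. We may take the point to be $z=0$, with $N(0)=e_3$. Put
$$\nu(u)=X_v(u,0)=-\alpha(u)\times\alpha'(u).$$
Then $|\nu|=|\alpha'|$ and $\nu\times\nu'=\det(\alpha,\alpha',\alpha'')\,\alpha$, so
\begin{equation}\label{kappa}
\kappa=\frac{\nu_1\nu_2'-\nu_2\nu_1'}{\alpha_3\,|\nu|^2}.
\end{equation}
If $X_1,X_2$ are linearly dependent, then $J$ and the numerator of \eqref{kappa} vanish identically, and both conditions of the claim fail. Otherwise \eqref{expX} holds. Since $X(u,0)=0$, the numbers $a,b$ are real, and therefore $n>m$. We get
$$\nu_1=ma\,u^{m-1}+O(u^m),\hspace{0.7cm} \nu_2=nb\,u^{n-1}+O(u^n),\hspace{0.7cm}\nu_3=O(u^m).$$
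Thus \eqref{kappa} and \eqref{expJ} become
\begin{align*}
\kappa&=\frac{n(n-m)\,b}{m\,a}\,u^{n-m-1}\,(1+O(u)),\\
J&=-mn\,ab\,|z|^{2m-2}\,\Im(z^{n-m})+O(|z|^{m+n-1}).
\end{align*}
If $n\geq m+2$, then $\kappa\to0$, and $J$ takes both signs in every upper half-disc about $0$. Again both conditions fail. If $n=m+1$, then $\kappa$ has a finite nonzero limit, with the sign of $ab$. Moreover $J/v$ is analytic, because $J=0$ on $\Gamma$, and its lowest Taylor term is $-mn\,ab\,|z|^{2m-2}$. So $J$ has the sign of $-ab$ throughout a small open upper half-disc. This proves the claim.

Assertion i) and the first sentence of ii) are contained in Lemma \ref{cauchy}. By the claim, $X$ is a $K$-surface on some $\cU^+_\delta$, and $\psi(ve^{iu})=X(u,v)$ has an isolated singularity at $0$. Its area is finite because $J$ is bounded near $\Gamma$, and it is not extendable because $\alpha$ is not constant. This proves ii). For iii), a non-extendable singularity is of type (A). By Proposition \ref{ext} it is the solution associated to its limit unit normal, which is admissible by the claim.

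It remains to check the bijection. Reversing the parameter changes the sign of $\kappa$. So we may work with curves that have $\kappa<0$, that is $J>0$, up to orientation preserving analytic diffeomorphisms $\phi$ of $\Gamma$. Such a $\phi$ extends to a conformal map near $\Gamma$ that preserves the side $v>0$, and $(X,N)\circ\phi$ is the solution associated to $\alpha\circ\phi$. So $\alpha$ and $\alpha\circ\phi$ give the same singularity.

Conversely, suppose that $\alpha$ and $\tilde\alpha$ give the same singularity, so that $\tilde X=X\circ\phi$ for a diffeomorphism $\phi$ between one-sided neighborhoods of $\Gamma$. Then $\tilde N=N\circ\phi$, and $\phi$ is holomorphic because it preserves $II$ and the orientation. The imaginary parts of $\phi$ and $\phi^{-1}$ tend to $0$ at $\Gamma$, so both maps extend across $\Gamma$ by Schwarz reflection. Hence $\tilde\alpha=\alpha\circ\phi$, where $\phi|_\Gamma$ is an analytic diffeomorphism.
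\end{proof}

\subsection*{Embedded singularities}

\begin{lem}\label{support}
If the $K$-surface $\psi$ has an embedded isolated singularity, then $q$ has a punctured neighborhood $W$ such that
\begin{equation}\label{supp}
\langle\psi(y)-\psi(x),N(x)\rangle\geq0\hspace{1cm}\text{for all }x,y\in W.
\end{equation}
Moreover $N$ is injective on $W$, so the singularity is not a branch point.
\end{lem}
\begin{proof}
After shrinking $D$, the map $\psi$ is continuous and injective on $\overline D$. Take an open ball $B$ about $0$ that misses $\psi(\partial D)$. Let $W$ be the component of $\psi^{-1}(B)$ containing $q$, with $q$ removed. Then $\Sigma=\psi(W)$ is a connected embedded smooth surface, and it is closed in $B^*=B\setminus\{0\}$. As $B^*$ is simply connected, $B^*\setminus\Sigma$ has two components, one on each side of $\Sigma$. Let $U$ be the one into which $N$ points. Since $II>0$,
\begin{equation}\label{strict}
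\langle w-\psi(x),N(x)\rangle>0\hspace{0.6cm}\text{for all } w\in\overline U\setminus\{\psi(x)\}\text{ close to }\psi(x),
\end{equation}
for each $x\in W$. In particular, no segment in $\overline U$ has an interior point on $\Sigma$.

Consider a solid triangle $abc$ that misses the origin, with sides $[a,b]$ and $[b,c]$ in $U$. We claim that $[a,c]\subset U$. If not, as $y$ moves from $b$ to $c$ there is a first position at which $[a,y]$ meets $\Sigma$, since the triangle is a compact subset of $B^*$. This segment lies in $\overline U$ and its endpoints are not on $\Sigma$, which contradicts the previous paragraph.

Any two points of $U$ are joined by a polygonal path $a_0a_1\dots a_k$ in $U$. After an arbitrarily small perturbation of the vertices, each triple $a_0,a_i,a_{i+1}$ with $1\leq i<k$ is linearly independent, so its triangle misses the origin. By induction $[a_0,a_k]\subset U$. Passing to the limit, we see that $\overline U$ is convex. Now \eqref{supp} follows by applying \eqref{strict} to the segment from $\psi(x)$ to $\psi(y)$.

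Finally, suppose that $N(x)=N(y)$. Using \eqref{supp} in both orders, we see that the nonnegative function $\langle\psi(y)-\psi,N\rangle$ vanishes at $x$. Hence so does its differential $\langle\psi(y)-\psi,dN\rangle$. As $dN$ has rank two, $\psi(y)=\psi(x)$, and $y=x$.
\end{proof}

Recall that a regular Jordan curve in $\S^2$ is \emph{convex} if it lies on one side of each of its tangent great circles.

\begin{teo}\label{th3}
An immersed conical singularity is embedded if and only if its limit unit normal $\alpha$ is a regular convex Jordan curve. In that case its conical angle is $2\pi-\cA(\alpha)$, where $\cA(\alpha)$ is the area of the smaller region of $\S^2$ bounded by $\alpha$.
\end{teo}
\begin{proof}
We keep the notation of Theorem \ref{th2}, so $\kappa<0$ and $\nu=X_v|_\Gamma=-\alpha\times\alpha'$. We first show that each of the two conditions in the statement implies
\begin{equation}\label{star}
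\alpha'(u)\neq0\hspace{0.5cm}\text{and}\hspace{0.5cm}\langle\nu(u),\alpha(s)\rangle\geq0\hspace{1cm}\text{for all }u,s\in\Gamma.
\end{equation}

If $\alpha$ is a regular convex Jordan curve, the function $s\mapsto\langle\nu(u),\alpha(s)\rangle$ does not change sign. At $s=u$ it vanishes together with its first derivative, and its second derivative is $-\kappa|\alpha'|^2>0$. So \eqref{star} holds.

If the singularity is embedded, we let $x$ tend to a point $s\in\Gamma$ in \eqref{supp}. This gives $\langle X,\alpha(s)\rangle\geq0$ on a fixed band $\cU_\delta^+$, for every $s$. Dividing by $v$ and letting $v\to 0$, we get the inequality in \eqref{star}. Near any point of $\Gamma$, in the coordinates used in the proof of Theorem \ref{th2}, we have for $v>0$
$$0\leq\langle X(z),\alpha(s)\rangle=a\,\alpha_1(s)\Im(z^m)+O(|z|^{m+1}).$$
If $m\geq2$, then $\Im(z^m)$ changes sign in the upper half-plane, so $\alpha_1(s)=0$ for every $s$. But an admissible curve cannot lie in a great circle. Hence $m=1$, and $|\alpha'|=|a|\neq0$ at that point.

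We now assume \eqref{star}, which already places $\alpha$ on one side of its tangent great circles. It remains to show that the singularity is embedded exactly when $\alpha$ is injective. Let $e=\int_\Gamma\alpha(s)\,ds$. Since $\alpha$ lies in no great circle, \eqref{star} gives $\langle\nu,e\rangle>0$ on $\Gamma$. Rotate so that $e$ is a positive multiple of $e_3$. Then
$$(X_3)_v=\nu_3=-(\alpha_1\alpha_2'-\alpha_2\alpha_1')>0\hspace{1cm}\text{on }\Gamma.$$
So $\alpha$ avoids the poles $\pm e_3$ and its longitude is strictly monotone, making $k\geq1$ turns. If $k=1$, then $\alpha$ is injective. The converse also holds, because a Jordan curve in $\S^2\setminus\{\pm e_3\}$ winds at most once.

On the other hand, as $X_3=0$ and $(X_3)_v>0$ on $\Gamma$, the level sets $\{X_3=t\}$ for small $t>0$ are graphs $v=v_t(u)$ that fill a one-sided neighborhood of $\Gamma$. The map $X$ sends each of them to a closed regular plane curve. Its curvature never vanishes, since $II$ is definite. Its rotation index is $\pm k$, since its normal $(N_1,N_2)$ is close to $(\alpha_1,\alpha_2)$. A closed plane curve with nowhere zero curvature is simple if and only if its rotation index is $\pm1$. So the singularity is embedded if and only if $k=1$, and the equivalence is proved.

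To compute the angle, note that $X/v$ is analytic and equals $\nu\neq0$ on $\Gamma$. So $u$ and $r=v\,|X/v|$ are coordinates near $\Gamma$, and $X=r\,\sigma(u,r)$, where $\sigma$ is an analytic unit vector with $\sigma(u,0)=\nu/|\nu|$. Moreover $|\sigma_u(u,0)|=|\nu\times\nu'|/|\nu|^2=|\kappa|$. Thus the tangent cone of the surface is the cone over $\nu/|\nu|$, and the induced metric is $(1+O(r))(dr^2+r^2\kappa^2du^2)$. Measured in either way, the conical angle is
$$\int_\Gamma|\kappa|\,du=\int_\Gamma|k_\alpha|\,|\alpha'|\,du=2\pi-\cA(\alpha),$$
by the Gauss-Bonnet formula.
\end{proof}

Theorems \ref{th1}, \ref{th2} and \ref{th3}, together with Lemma \ref{support}, give the remaining part of the classification in \cite{GHM}.

\begin{cor}
The limit unit normal defines a bijection from the non-removable embedded isolated singularities of $K$-surfaces at a given point of $\R^3$ onto the regular analytic convex Jordan curves in $\S^2$ with nowhere vanishing geodesic curvature.
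\end{cor}

\begin{thebibliography}{GJM2}

\bibitem[Bra]{Bra} D. Brander, Spherical surfaces, {\it Exp. Math.} {\bf 25} (2016), 257--272. arXiv:1506.01605.

\bibitem[GHM]{GHM} J.A. G\'alvez, L. Hauswirth, P. Mira, Surfaces of constant curvature in $\R^3$ with isolated singularities, {\it Adv. Math.} {\bf 241} (2013), 103--126. arXiv:1007.2523.

\bibitem[GJM1]{GJM1} J.A. G\'alvez, A. Jim\'enez, P. Mira, A classification of isolated singularities of elliptic Monge-Amp\`ere equations in dimension two, {\it Comm. Pure Appl. Math.} {\bf 68} (2015), 2085--2107. arXiv:1210.5362.

\bibitem[GJM2]{GJM2} J.A. G\'alvez, A. Jim\'enez, P. Mira, Isolated singularities of graphs in warped products and Monge-Amp\`ere equations, {\it J. Differential Equations} {\bf 260} (2016), 2163--2189. arXiv:1411.2904.

\bibitem[GaMi]{GaMi} J.A. G\'alvez, P. Mira, Embedded isolated singularities of flat surfaces in hyperbolic 3-space, {\it Calc. Var. Partial Differential Equations} {\bf 24} (2005), 239--260.

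\bibitem[GiTr]{GiTr} D. Gilbarg, N.S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GuKa]{GuKa} M.D. Guay, D.C. Kay, On sets having finitely many points of local nonconvexity and property $P_m$, {\it Israel J. Math.} {\bf 10} (1971), 196--209.

\bibitem[Jag]{Jag} W. J\"ager, Ein Maximumprinzip f\"ur ein System nichtlinearer Differentialgleichungen, {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1976), 157--164.

\bibitem[JaKa]{JaKa} W. J\"ager, H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, {\it Manuscripta Math.} {\bf 28} (1979), 269--291.

\bibitem[Lew]{Lew} H. Lewy, On the non-vanishing of the Jacobian in certain one-to-one mappings, {\it Bull. Amer. Math. Soc.} {\bf 42} (1936), 689--692.

\bibitem[Mor]{Mor} C.B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Analyticity in the interior, {\it Amer. J. Math.} {\bf 80} (1958), 198--218.

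\bibitem[Tie]{Tie} H. Tietze, \"Uber Konvexheit im kleinen und im gro\ss en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen, {\it Math. Z.} {\bf 28} (1928), 697--707.

\bibitem[Wen]{Wen} H.C. Wente, The differential equation $\Delta x=2H(x_u\wedge x_v)$ with vanishing boundary values, {\it Proc. Amer. Math. Soc.} {\bf 50} (1975), 131--137.

\bibitem[Woo]{Woo} J.C. Wood, Singularities of harmonic maps and applications of the Gauss-Bonnet formula, {\it Amer. J. Math.} {\bf 99} (1977), 1329--1344.

\end{thebibliography}

\end{document}
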